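\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[The singular $Q$-curvature equation]{A short proof of the a priori estimate and the classification for the singular $Q$-curvature equation in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmedou, Wu and Zhang proved that solutions of the prescribed $Q$-curvature equation with singular sources on a closed $4$-manifold obey an a priori estimate, unless the total mass tends to an explicit discrete set. We give a short, self-contained proof. One integration by parts determines the atoms of any weak limit of the curvature measures, and the inequalities of Jensen and Fatou then give the estimate. No rescaling, classification of bubbles or estimate of higher derivatives is needed. We also reprove their classification of entire solutions, without moving planes.
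\end{abstract}

\maketitle

\centerline{{\it AMS subject classification:} 53C21, 35J30, 35B45.}

\tableofcontents

\section{Introduction}

Prescribing a curvature within a conformal class leads to critical elliptic equations, and existence theorems for such equations depend on knowing when solutions can concentrate. For surfaces with conical points, see Troyanov \cite{T} and Bartolucci--Tarantello \cite{BT}. This paper concerns the four-dimensional problem.

Let $(M,g)$ be a closed Riemannian $4$-manifold with distance $d$. Its Paneitz operator
\[
P_g\varphi=\Delta_g^2\varphi-\dv_g\Big(\big(\tfrac23R_g\,g-2\,{\rm Ric}_g\big)\nabla\varphi\Big)
\]
relates the $Q$-curvatures of $g$ and $\tilde g=e^{2u}g$ by $P_gu+2Q_g=2Q_{\tilde g}e^{4u}$. As in the existence theory of Chang--Yang \cite{CY} and Djadli--Malchiodi \cite{DM}, we assume
\begin{equation}\tag{P}
{\rm Ker}\,P_g=\{\text{constants}\}.
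\end{equation}
Fix distinct points $q_1,\dots,q_N$ and numbers $\gamma_j>-1$. Conical singularities at these points lead to the equations
\begin{equation}\label{eq}
P_gu_k+2b_k=2h_ke^{4u_k}-8\pi^2\sum_{j=1}^N\gamma_j\Big(\delta_{q_j}-\frac1{{\rm vol}_g(M)}\Big),
\end{equation}
understood in distributions, with $u_k,\,e^{4u_k}\in L^1(M)$. The coefficients satisfy
\begin{equation}\label{coef}
b_k\to b_0,\quad h_k\to h_0\quad\text{in }C^1(M),\qquad h_k>0,\quad h_0>0 .
\end{equation}
Let $G$ be the Green function of $P_g$. The regular part of $u_k$ and the critical set are
\begin{gather*}
\tilde u_k=u_k+8\pi^2\sum_{j=1}^N\gamma_jG(\cdot,q_j),\\
\Gamma=\Big\{16\pi^2n+16\pi^2\sum_{j\in J}(1+\gamma_j):\ n=0,1,2,\dots,\ J\subset\{1,\dots,N\}\Big\}.
\end{gather*}
Our main purpose is a simple proof of the following theorem of Ahmedou, Wu and Zhang \cite[Theorem 1.1]{AWZ}.

\begin{thm}[A priori estimate]\label{main}
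Assume {\rm (P)} and \eqref{coef}, and let $u_k$ solve \eqref{eq}. If $\rho:=\int_M2b_0\,dV_g\in(0,\infty)\setminus\Gamma$, then $\sup_k\|\tilde u_k\|_{L^\infty(M)}<\infty$.
\end{thm}

The normalization $\int_Me^{4u_k}dV_g=1$, imposed in \cite{AWZ}, will not be needed.

The other principal result of that paper, \cite[Theorem 1.3]{AWZ}, describes distributional solutions of the limit problem
\begin{equation}\label{entire}
\Delta^2u=6|x|^{4\gamma}e^{4u}\quad\text{in }\R^4,\qquad |x|^{4\gamma}e^{4u}\in L^1(\R^4).
\end{equation}
It plays no part in our proof of Theorem \ref{main}, but it yields to the same method.

\begin{thm}[Classification]\label{class}
Let $\gamma>-1$, and let $u$ solve \eqref{entire} with $|u(x)|=o(|x|^2)$ as $|x|\to\infty$. Then:
\begin{itemize}
\item[(i)] $\int_{\R^4}6|y|^{4\gamma}e^{4u}dy=16\pi^2(1+\gamma)$;
\item[(ii)] $u(x)=\frac3{4\pi^2}\int_{\R^4}\log\big(\frac{|y|}{|x-y|}\big)|y|^{4\gamma}e^{4u(y)}dy+C_0$ with $C_0$ constant;
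\item[(iii)] if $\gamma<0$, then $u$ is radial, and every other such solution has the form $u(\lambda x)+(1+\gamma)\log\lambda$ with $\lambda>0$.
\end{itemize}
\end{thm}

For $N=0$, Theorem \ref{main} is due to Malchiodi \cite{Ma} and Druet--Robert \cite{DR}, who extract bubbles and identify them by Lin's classification \cite{Lin}. The proof in \cite{AWZ} quotes \cite{DR} at regular blow-up points. At the sources it uses conformal normal coordinates, estimates of three derivatives, and two applications of the fourth order Pohozaev identity of Weinstein--Zhang \cite{WZ}, with cases according to the sign of $\gamma_j$. Jevnikar--Sire--Yang \cite{JSY} follow a similar plan in all even dimensions, and also quote the regular case. Theorem \ref{class} is proved in \cite{AWZ} by pointwise asymptotics, moving planes and an ODE comparison. Parts (i) and (ii) also follow from Hyder--Mancini--Martinazzi \cite{HMM}. For uniqueness of radial solutions see also Fang--Ma \cite{FM} and Li--Li--Wei--Yang \cite{LLWY}.

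Our strategy is to work only with the densities $f_k=2h_ke^{4u_k}$ and a weak limit $\mu$ of $f_k\,dV_g$. We expand $\int\dv(f_kX)=0$ for a cut-off dilation field $X$ and symmetrize the resulting double integral, whose kernel then becomes bounded. This gives a quadratic equation for $\mu(\{p\})$ at every point $p$, singular or not, with no prior information on $\mu$. Its nonzero root is so large that an atom cannot coexist with a diffuse part of $\mu$. If there is no atom, Jensen's inequality gives the estimate.

These ingredients have a history. Symmetrizing the Green kernel to obtain a quadratic relation for atoms is the method of Ohtsuka--Suzuki \cite{OS1,OS2} for second order equations in dimension two. Euclidean identities of the same kind appear in Xu \cite{Xu}, in \cite{HMM} and in Hyder \cite{H}. Recently Ahmedou, Wu and Zhang \cite{AWZ2} used a localized dilation identity for the singular Paneitz equation to identify the masses of atoms, as a supplement to the quantization theorem of \cite{AWZ}, which they quote. The uses of Jensen's inequality and of non-integrability come from Brezis--Merle \cite{BM}; see also \cite{BT}. Our observation is that these tools alone prove Theorem \ref{main}, the regular case included. In Theorem \ref{class}(iii), our symmetry argument is an infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br}, as applied to aggregation equations by Carrillo--Hittmeir--Volzone--Yao \cite{CHVY}. The uniqueness argument is a first order form of McCann's displacement convexity \cite{Mc}, which is applied to \eqref{entire} in \cite{LLWY}.

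Section \ref{s2} proves Theorem \ref{class}, and a reader interested only in Theorem \ref{main} can skip it. Section \ref{s3} puts \eqref{eq} in integral form, Section \ref{s4} computes the atoms, and Section \ref{s5} proves Theorem \ref{main}. The appendix verifies the standard estimate on $G$ that we use. Throughout, $\eta:[0,\infty)\to[0,1]$ is a smooth function with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

\section{Entire solutions of the singular Liouville equation in $\R^4$}\label{s2}

Let $u$ be as in Theorem \ref{class}, and put $f=6|x|^{4\gamma}e^{4u}$ and $m=\int_{\R^4}f>0$.

\subsection{Representation, mass and asymptotic behavior}

\begin{lem}\label{rep}
Every solution of \eqref{entire} is continuous in $\R^4$ and $C^1$ away from $0$. For the solution $u$, statement {\rm (ii)} holds, and hence
\begin{equation}\label{grad}
\nabla\log f(x)=4\gamma\frac{x}{|x|^2}-\frac1{2\pi^2}\int_{\R^4}\frac{x-y}{|x-y|^2}f(y)\,dy,\qquad x\ne0 .
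\end{equation}
\end{lem}

\begin{proof}
In a ball $B$, the function $u$ differs from $v_B(x)=-\frac1{8\pi^2}\int_B\log|x-y|f(y)\,dy$ by a biharmonic, hence smooth, function. Given $t>1$, take $B$ so small that $a=\frac t{8\pi^2}\int_Bf\le1$. By Jensen's inequality $e^{tv_B(x)}\le\int_B|x-y|^{-a}f(y)\,dy\big/\int_Bf$, which is integrable over $B$. So $e^u\in L^t_{loc}$ for all $t$, and $f\in L^s_{loc}$ for some $s>1$. Therefore $v_B$ and $u$ are continuous. Away from $0$, $f$ is then locally bounded, so $u$ is $C^1$ there. The growth condition has not been used so far.

Let $v(x)=\frac1{8\pi^2}\int\log\frac{1+|y|}{|x-y|}f(y)\,dy$. The triangle inequality gives
\[
-\log(1+|x|)\le\log\frac{1+|y|}{|x-y|}\le\frac{1+|x|}{|x-y|},
\]
so the mean of $|v|$ over $B_R$ is $O(\log R)$. Thus $w=u-v$ is biharmonic and the mean of $|w|$ over $B_R$ is $o(R^2)$. By the interior estimate $\sup_{B_{R/2}}|\nabla^2w|\le CR^{-6}\int_{B_R}|w|$, the function $w$ is affine. Since $f\ge6|x|^{4\gamma}(1+|x|)^{-m/(2\pi^2)}e^{4w}$ and $f$ is integrable, $w$ is constant. This is (ii), because $\int\log\frac{1+|y|}{|y|}f(y)\,dy<\infty$.
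\end{proof}

\begin{lem}\label{mass}
We have $m=16\pi^2(1+\gamma)$, and
\begin{equation}\label{decay}
C^{-1}\le |x|^{-4\gamma}(1+|x|)^{8(1+\gamma)}f(x)\le C .
\end{equation}
\end{lem}

\begin{proof}
Let $Y=\big(\eta(|x|/R)-\eta(R|x|)\big)x$. Insert \eqref{grad} in $\int\dv(fY)=0$ and symmetrize:
\[
\int\Big(\dv Y+4\gamma\frac{Y\cdot x}{|x|^2}\Big)f\,dx=\frac1{4\pi^2}\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy .
\]
The fields $Y$ are Lipschitz uniformly in $R$, vanish near $0$, and equal $x$ for $2/R\le|x|\le R$. As $R\to\infty$, dominated convergence gives $4(1+\gamma)m=m^2/(4\pi^2)$.

Next put $x^*=x/|x|^2$ and $u^*(x)=u(x^*)-2(1+\gamma)\log|x|$. Then $f^*(x):=6|x|^{4\gamma}e^{4u^*(x)}=|x|^{-8}f(x^*)$ has integral $m$. Substitute $y=z^*$ in (ii). Since $|z^*|/|x^*-z^*|=|x|/|x-z|$, the value of $m$ gives
\[
u^*(x)=C_0-\frac1{8\pi^2}\int\log|x-z|f^*(z)\,dz .
\]
So $u^*$ solves \eqref{entire} in all of $\R^4$. By Lemma \ref{rep}, both $u$ and $u^*$ are bounded in the unit ball, which is \eqref{decay}.
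\end{proof}

\subsection{Symmetry and uniqueness for $-1<\gamma<0$}

\begin{proof}[Proof of Theorem \ref{class}] Only (iii) remains.

\smallskip
\textbf{Step 1: symmetry.} Write $x=(x_1,x')$. For $x'\ne0$ and $t>0$, call a component $I$ of the open set $\{x_1:f(x_1,x')>t\}$ a \emph{chord}. By \eqref{decay} it is a bounded interval; let $c_I$ be its midpoint. Since $f=t$ at both ends,
\begin{equation}\label{chord}
\int_I\partial_1\log f\,dx_1=0 .
\end{equation}
Fix $\varepsilon>0$ and split $f=f_++f_-$, where
\[
f_+(x)=\int_0^\infty\sum_{c_I>\varepsilon}\mathbf 1_I(x_1)\,dt,\qquad f_-(x)=\int_0^\infty\sum_{c_I\le\varepsilon}\mathbf 1_I(x_1)\,dt,
\]
and the sums run over the chords belonging to $(x',t)$. These functions are measurable, because the ends of the chord through $x$ are semicontinuous in $(x,t)$. A chord contains its midpoint, so $f_+\le\sup_{\{x_1>\varepsilon\}}f<\infty$. Hence $\sup_y\int f_+(x)|x-y|^{-1}dx<\infty$, which justifies each use of Fubini's theorem below. Integrating \eqref{chord} over the chords with $c_I>\varepsilon$ gives $\int f_+\,\partial_1\log f=0$. By \eqref{grad}, this says
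\begin{equation}\label{balance}
4|\gamma|\int\frac{x_1}{|x|^2}f_+(x)\,dx+\frac1{2\pi^2}\iint\frac{x_1-y_1}{|x-y|^2}f_+(x)f_-(y)\,dx\,dy=0,
\end{equation}
since the term with $f_+(x)f_+(y)$ vanishes by antisymmetry.

Decompose both integrals into chords. If $c_I>\varepsilon$, then $\int_Ix_1|x|^{-2}dx_1>0$ by oddness. If $J$ is a chord over $y'\ne x'$ with $c_J\le\varepsilon<c_I$, then
\[
\int_I\int_J\frac{x_1-y_1}{|x-y|^2}\,dy_1\,dx_1=\int_0^\infty\frac{s\,(\omega(s)-\omega(-s))}{s^2+|x'-y'|^2}\,ds\ge0,
\]
because $\omega(s)=|I\cap(J+s)|$ is a nonincreasing function of $|s-(c_I-c_J)|$. So \eqref{balance} forces $f_+=0$ a.e. As $\varepsilon$ is arbitrary, for a.e.\ $(x',t)$ no chord has a positive midpoint. The same applies to the solution $u(-x_1,x')$, so for a.e.\ $(x',t)$ all midpoints are $0$. Hence $f$ is even in $x_1$. The direction of the $x_1$-axis was arbitrary, so $u$ is radial.

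\smallskip
\textbf{Step 2: uniqueness.} For $|x|=e^t$, the mean of $\log|x-y|$ over $|y|=e^s$ equals $\max(t,s)+\frac14e^{-2|t-s|}$. Indeed, this mean is symmetric in $t$ and $s$, and in the ball $|x|<e^s$ it is a radial biharmonic function with value $s$ and Laplacian $2e^{-2s}$ at $0$. Its $t$-derivative is $\frac12(1+\kappa(t-s))$, where $\kappa(\tau)={\rm sgn}(\tau)(1-e^{-2|\tau|})$ is odd, bounded and increasing.

Let $F(t)=2\pi^2|x|^4f(x)$ for $|x|=e^t$, so that $\int_\R F=m$. By \eqref{grad} and (i),
\[
(\log F)'=4(1+\gamma)-\frac{m+\kappa*F}{4\pi^2}=-\frac{\kappa*F}{4\pi^2}.
\]
Let $T:(0,m)\to\R$ be the inverse of $t\mapsto\int_{-\infty}^tF$, and put $\Phi=F\circ T=1/T'$. Then
\[
\Phi'(a)=-\frac1{4\pi^2}\int_0^m\kappa\big(T(a)-T(b)\big)\,db .
\]
By \eqref{decay}, $F(t)$ is comparable to $e^{-4(1+\gamma)|t|}$. So $\Phi\to0$ at both ends of $(0,m)$, and $4(1+\gamma)T(a)=\log\frac a{m-a}+O(1)$. For two solutions, $T_1-T_2$ is therefore bounded, and we can integrate by parts with no boundary terms. With $\tau_i=T_i(a)-T_i(b)$, symmetrization gives
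\begin{align*}
\int_0^m\frac{(\Phi_1-\Phi_2)^2}{\Phi_1\Phi_2}\,da&=\int_0^m(\Phi_1-\Phi_2)'(T_1-T_2)\,da\\
&=-\frac1{8\pi^2}\iint\big(\kappa(\tau_1)-\kappa(\tau_2)\big)(\tau_1-\tau_2)\,da\,db\le0 .
\end{align*}
Hence $\Phi_1=\Phi_2$, so $T_1-T_2$ is constant and $F_2(t)=F_1(t+\log\lambda)$ for some $\lambda>0$. That is, $u_2(x)=u_1(\lambda x)+(1+\gamma)\log\lambda$.
\end{proof}

\section{Preliminaries for the blow-up analysis}\label{s3}

From now on (P), \eqref{eq} and \eqref{coef} hold, and constants are independent of $k$. The Green function is defined by $P_gG(\cdot,y)=\delta_y-1/{\rm vol}_g(M)$ and $\int_MG(\cdot,y)\,dV_g=0$. It is symmetric and smooth off the diagonal, and for some $r_0>0$ below the injectivity radius (see the appendix)
\begin{equation}\label{green}
G=-\frac1{8\pi^2}\log d+H,\qquad |H|\le C,\qquad|\nabla_xH|\le C\ \text{ when }0<d(x,y)<r_0 .
\end{equation}
In particular $G\ge-C$ and $|\nabla_xG|\le C/d$. We write $G\nu(x)=\int_MG(x,y)\,d\nu(y)$, and likewise for functions. Set
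\[
f_k=2h_ke^{4u_k},\qquad\mu_k=f_k\,dV_g,\qquad v_k=G\mu_k .
\]
Equation \eqref{eq} reads $P_g\tilde u_k=f_k-2b_k$. Hence $\mu_k(M)=\int_M2b_k\,dV_g\to\rho$ and, with $c_k$ the mean of $\tilde u_k$,
\begin{equation}\label{int}
\tilde u_k=c_k+v_k-2Gb_k,\qquad f_k=e^{4c_k}W_ke^{4v_k},
\end{equation}
where $W_k=2h_k\exp\big(-8Gb_k-32\pi^2\sum_j\gamma_jG(\cdot,q_j)\big)$. Put $\gamma(q_j)=\gamma_j$, and $\gamma(p)=0$ at all other points. The functions $\log h_k$ and $Gb_k$ are bounded in $C^1(M)$. So by \eqref{green}, every $p\in M$ has a punctured neighborhood in which
\begin{equation}\label{W}
\log W_k=4\gamma(p)\log d(\cdot,p)+\psi_k,\qquad|\psi_k|+|\nabla\psi_k|\le C .
\end{equation}
As $\gamma(p)>-1$, we can fix exponents $1<s<s_1$ such that $W_k$ is bounded in $L^{s_1}(M)$.

The next lemma is the argument of Brezis and Merle \cite{BM}.

\begin{lem}\label{BM}
If $\mu_k\rightharpoonup\mu$ and $\mu(\{p\})=0$, then $W_ke^{4v_k}$ is bounded in $L^s$ of a neighborhood of $p$, for large $k$.
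\end{lem}

\begin{proof}
Given $t>1$, choose a ball $B=B(p,2r)$ with $\mu(\overline B)<8\pi^2/t$. For large $k$ we have $a_k:=t\mu_k(B)/(8\pi^2)\le1$. For $x\in B(p,r)$, \eqref{green} and Jensen's inequality give
\[
e^{tv_k(x)}\le C\exp\Big(\int_B\log\big(d(x,y)^{-a_k}\big)\frac{d\mu_k(y)}{\mu_k(B)}\Big)\le C\int_Bd(x,y)^{-a_k}\frac{d\mu_k(y)}{\mu_k(B)} .
\]
Integrating in $x$, we find that $e^{v_k}$ is bounded in $L^t(B(p,r))$. Take $4/t=1/s-1/s_1$ and apply H\"older's inequality.
\end{proof}

The lemma also supplies the regularity we need. Each $\mu_k$ is free of atoms, so the lemma applied to a constant sequence gives $f_k\in L^s(M)$. Thus each $v_k$ and each $\tilde u_k$ is bounded, and $f_k$ is locally bounded away from the $q_j$. It follows that $v_k$ and $f_k$ are $C^1$ away from the $q_j$, with $\nabla v_k(x)=\int\nabla_xG(x,y)\,d\mu_k(y)$.

\section{Blow-up analysis near a point}\label{s4}

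\begin{prop}[Quantization]\label{atoms}
If $\mu_k\rightharpoonup\mu$, then $\mu(\{p\})\in\{0,\,16\pi^2(1+\gamma(p))\}$ for every $p\in M$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma(p)$ and $B_r=B(p,r)$. All radii are small, and constants are independent of $k$ and $r$. In geodesic normal coordinates at $p$, let $X_r=\eta(|x|/r)\,x^i\partial_i$. This field vanishes outside $B_{2r}$, and
\[
|X_r|\le2r,\qquad|\nabla X_r|\le C,\qquad\nabla X_r={\rm Id}+O(r)\ \text{ in }B_r .
\]
Define
\begin{gather*}
A_{k,r}=\dv X_r+\langle X_r,\nabla\log W_k\rangle,\qquad K_r(x,y)=\langle X_r(x),\nabla_xG\rangle+\langle X_r(y),\nabla_yG\rangle,\\
I_k(r)=\int A_{k,r}\,d\mu_k+2\iint K_r\,d\mu_k\,d\mu_k .
\end{gather*}

\textbf{Step 1.} We claim that
\begin{equation}\label{key}
I_k(r)=4(1+\gamma)\mu_k(B_r)-\frac{\mu_k(B_r)^2}{4\pi^2}+O\Big(\sqrt r+\mu_k(B_{\sqrt r}\setminus B_r)\Big).
\end{equation}
By \eqref{W}, $A_{k,r}$ is uniformly bounded, vanishes outside $B_{2r}$, and equals $4(1+\gamma)+O(r)$ in $B_r\setminus\{p\}$. Off the diagonal, $K_r$ has three similar properties:
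\begin{itemize}
\item[(a)] $|K_r|\le C$;
\item[(b)] $K_r=-\frac1{8\pi^2}+O(r)$ in $B_r\times B_r$;
\item[(c)] $K_r=O(\sqrt r)$ outside $B_{\sqrt r}\times B_{\sqrt r}$.
\end{itemize}
Indeed, let $\ell=d(x,y)$. If $\ell\ge r_0$, then $K_r=O(r)$. Otherwise let $\sigma:[0,\ell]\to M$ be the minimizing geodesic from $y$ to $x$. Since $\nabla_xd=\dot\sigma(\ell)$ and $\nabla_yd=-\dot\sigma(0)$, \eqref{green} and the symmetry of $H$ give
\[
K_r(x,y)=-\frac{1}{8\pi^2\ell}\Big[\langle X_r,\dot\sigma\rangle\Big]_0^\ell+O(r)=-\frac1{8\pi^2\ell}\int_0^\ell\langle\nabla_{\dot\sigma}X_r,\dot\sigma\rangle\,dt+O(r).
\]
This proves (a), and also (b), because small balls are convex. For (c), suppose that $y\notin B_{\sqrt r}$. Then $X_r(y)=0$, and $X_r(x)\ne0$ only if $\ell\ge\sqrt r-2r\ge\sqrt r/2$. Hence $|K_r|\le Cr/\sqrt r$.

The remaining set $(B_{\sqrt r}\times B_{\sqrt r})\setminus(B_r\times B_r)$ has $\mu_k\otimes\mu_k$-measure at most $2\mu_k(M)\,\mu_k(B_{\sqrt r}\setminus B_r)$, so \eqref{key} follows.

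\smallskip
\textbf{Step 2.} We claim that $I_k(r)=0$. For $0<\varepsilon<r$, the support of $Y=X_r-X_\varepsilon$ contains no $q_j$, so $f_kY$ is a $C^1$ field. By \eqref{int},
\begin{align*}
0=\int_M\dv(f_kY)\,dV_g&=\int\big(\dv Y+\langle Y,\nabla\log W_k\rangle\big)\,d\mu_k+4\iint\langle Y(x),\nabla_xG\rangle\,d\mu_k\,d\mu_k\\
&=I_k(r)-I_k(\varepsilon).
\end{align*}
In the last equality we symmetrized in $x$ and $y$. The double integral converges absolutely, since $|\nabla_xG|\le C/d$ and $f_k$ is bounded on the support of $Y$. For fixed $k$ we have $\mu_k(B_{\sqrt\varepsilon})\to0$ as $\varepsilon\to0$, so $I_k(\varepsilon)\to0$ by \eqref{key}. This proves the claim.

\smallskip
For all but countably many $r$, the spheres $\partial B_r$ and $\partial B_{\sqrt r}$ are $\mu$-null. For such $r$, let $k\to\infty$ in \eqref{key}, and then let $r\to0$. Since $\mu(B_{\sqrt r}\setminus\{p\})\to0$, the number $\beta=\mu(\{p\})$ satisfies $4(1+\gamma)\beta=\beta^2/(4\pi^2)$.
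\end{proof}

\section{Concentration-compactness and the a priori estimate}\label{s5}

\begin{thm}[Concentration-compactness]\label{cc}
Suppose that $\rho>0$ and $\mu_k\rightharpoonup\mu$, and let $S$ be the set of atoms of $\mu$.
\begin{itemize}
\item[(i)] If $S=\emptyset$, then $\tilde u_k$ is bounded in $L^\infty(M)$.
\item[(ii)] If $S\ne\emptyset$, then $S$ is finite and $\mu=\sum_{p\in S}16\pi^2(1+\gamma(p))\delta_p$. In particular $\rho\in\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
Put $Z_k=\int_MW_ke^{4v_k}dV_g$. By \eqref{int}, $e^{4c_k}Z_k=\mu_k(M)\to\rho$.

(i) By Lemma \ref{BM} and the compactness of $M$, $W_ke^{4v_k}$ is bounded in $L^s(M)$, so $Z_k\le C$. Also $Z_k\ge1/C$, by \eqref{W} and $v_k\ge-C$. Hence $c_k$ is bounded and $f_k$ is bounded in $L^s(M)$. By \eqref{green} and H\"older's inequality, $v_k$ is uniformly bounded, and by \eqref{int} so is $\tilde u_k$.

(ii) Proposition \ref{atoms} gives the mass of each atom, so $S$ is finite. Take $p\in S$ and $\gamma=\gamma(p)$. Since $G(x,\cdot)$ is lower semicontinuous and bounded below,
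\[
\liminf_{k\to\infty}v_k(x)\ge G\mu(x)\ge\mu(\{p\})\,G(x,p)-C\ge-2(1+\gamma)\log d(x,p)-C .
\]
By \eqref{W} and Fatou's lemma, for a small $r>0$,
\[
\liminf_{k\to\infty}Z_k\ge\frac1C\int_{B(p,r)}d(x,p)^{4\gamma-8(1+\gamma)}\,dV_g=\infty,
\]
because the exponent equals $-4-4(1+\gamma)<-4$. Thus $e^{4c_k}\to0$. By Lemma \ref{BM}, $f_k=e^{4c_k}W_ke^{4v_k}\to0$ in $L^s_{loc}(M\setminus S)$. Hence $\mu(M\setminus S)=0$, and $\rho=\mu(S)\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $\tilde u_k$ is bounded. If the estimate failed, we could pass to a subsequence with $\|\tilde u_k\|_{L^\infty}\to\infty$ and, the masses being bounded, with $\mu_k\rightharpoonup\mu$. Theorem \ref{cc} would then give $\rho\in\Gamma$, contrary to the hypothesis.
\end{proof}

\section*{Appendix: Comparison between $G$ and $\log d$}

We prove \eqref{green} by the usual parametrix argument. Let $3r_0$ be less than the injectivity radius. In normal coordinates at $y$ we have $g_{ij}=\delta_{ij}+O(|x|^2)$ and $\partial g_{ij}=O(|x|)$. So the coefficients of $P_g-\Delta^2$, with $\Delta$ the flat Laplacian, are $O(|x|^2)$ in order four, $O(|x|)$ in order three, and bounded in lower orders, uniformly in $y$. Put $L_y=-\frac1{8\pi^2}\eta(|x|/r_0)\log|x|$. Since $-\frac1{8\pi^2}\log|x|$ is the fundamental solution of $\Delta^2$,
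\[
P_gL_y=\delta_y+E_y,\qquad|E_y|\le C\,d(\cdot,y)^{-2}.
\]
No further point mass arises, because the derivatives of $\log|x|$ up to order three are locally integrable and the fourth order coefficients of $P_g-\Delta^2$ vanish at $0$.

Thus $\varphi_y=G(\cdot,y)-L_y$ has bounded mean, and $P_g\varphi_y=-E_y-1/{\rm vol}_g(M)$ is bounded in $L^{3/2}(M)$, uniformly in $y$. By (P) and the elliptic $L^p$ estimate, $\varphi_y$ is bounded in $W^{4,3/2}(M)$. This space embeds in $C^1(M)$, since $4-\frac83>1$, and \eqref{green} follows.

\end{document}
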